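\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defnn}[theorem]{Definition}

\newcommand{\CM}{{\mathcal M}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sub}{\subseteq}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Countably categorical structures in o-minimal theories}
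\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\aleph_0$-categorical structures that are interpretable in o-minimal ones. Up to elementary equivalence they are the structures definable in $(\Q,<)$, and the least dimension in which such a structure can be defined is its \th-rank.

In terms of types, we show that a countable $\aleph_0$-categorical structure is definable in $(\Q,<)$ if and only if it has finite \th-rank and each of its minimal types is non-orthogonal to a disintegrated strongly minimal set or to an o-minimal set. For stable structures this is a theorem of Lachlan.

We also give a semialgebraic strongly minimal structure which interprets the complex field and is not interpretable in any algebraically closed field.
\end{abstract}

\maketitle

Hasson, Onshuus and Peterzil \cite{HOP} proposed to classify the structures interpretable in o-minimal theories, the stable and the unstable ones together, and proved Zilber's trichotomy for those of dimension one. Their programme has since advanced at the level of minimal types. Hasson and Onshuus \cite{HO} found an o-minimal set in every unstable example. Over o-minimal fields, the trichotomy was proved for two-dimensional strongly minimal groups in \cite{EHP}, and Castle \cite{Ca} showed that a non locally modular strongly minimal set must have dimension two.

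Results of this kind identify the pieces from which a structure is built. They do not say how the pieces can be assembled, and they stop once the pieces are found to be degenerate. In this paper we solve the classification problem itself, in all dimensions, for $\aleph_0$-categorical structures. All o-minimal structures are densely ordered, and interpretations may use parameters.

\begin{defnn}
Let $\Q^{(n)}$ be the set of strictly increasing $n$-tuples of rationals. A structure is \emph{order-definable in dimension $k$} if it is isomorphic to a structure whose universe is a finite disjoint union of copies of sets $\Q^{(n)}$, $0\leq n\leq k$, and whose relations are Boolean combinations of conditions saying to which copy a variable belongs and of inequalities between coordinates.
\end{defnn}

An order-definable structure is $\aleph_0$-categorical, and is definable in $(\Q,<)$. The real field provides examples that do not come in this form:
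\begin{enumerate}
\item A pure set or a dense linear order, defined on $\mathbb R^n$.
\item A family of unrelated dense linear or circular orders, indexed by the pairs from another example.
\item The $n$-fold cover of the circle, with its circular order and its deck transformations.
\item The set of $(x,y,z)\in\mathbb C^3$ with $z^2=x-y\neq 0$, with the projections to the pure set $\mathbb C$ given by $x$ and $y$, and with the map $(x,y,z)\mapsto(y,x,iz)$.
\end{enumerate}
Constructions like these can be stacked on top of one another, and an arbitrary o-minimal structure offers many more functions with which to twist them. Our main theorem is that nothing new arises. We write $\rk(T)$ for the largest \th-rank of an element in a model of $T$.

\begin{introtheorem}\label{main}
Let $T$ be an $\aleph_0$-categorical theory. Some model of $T$ is interpretable in an o-minimal structure if and only if the countable model of $T$ is order-definable.

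In that case it is order-definable in dimension $\rk(T)$, and no model of $T$ is definable in an o-minimal structure on a set of smaller dimension.
\end{introtheorem}

So for these theories the dimension introduced in \cite{HOP} is an intrinsic invariant. The whole class also has an intrinsic description. Call a definable set a \emph{line} if it carries a definable dense linear order without endpoints, with respect to which each of its definable subsets is a finite union of points and intervals. Here and below, definable sets may be imaginary and may use parameters. A type is \emph{minimal} if its \th-rank is $1$.

\begin{introtheorem}\label{types}
The countable model of an $\aleph_0$-categorical theory $T$ is order-definable if and only if
\begin{itemize}
\item[$(*)$] $T$ has finite \th-rank, and every minimal type is non-orthogonal to a line or to a disintegrated strongly minimal set.
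\end{itemize}
\end{introtheorem}

\begin{introcor}\label{consequences}
Let $T$ be $\aleph_0$-categorical, with a model interpretable in an o-minimal structure. Then:
\begin{enumerate}
\item The countable model of $T$ is a reduct of a structure homogeneous in a finite binary relational language, and $T$ has at most $2^{O(n\log n)}$ types in $n$ variables.
\item If the language is finite then $T$ is decidable. There are only countably many such theories in a given finite language.
\end{enumerate}
The stable theories in this class are exactly the $\aleph_0$-categorical $\omega$-stable theories all of whose strongly minimal sets are disintegrated.
\end{introcor}

The closest earlier result is Lachlan's theorem \cite{La87} that the $\omega$-stable theories in the last sentence are interpretable in dense linear order. It rests on the coordinatization theorem of Cherlin, Harrington and Lachlan \cite{CHL}. Theorem \ref{types} removes the assumption of stability, and our level-by-level construction follows the pattern of the stable case. Pillay and Steinhorn \cite{PiSt} classified the $\aleph_0$-categorical structures that are themselves o-minimal. Simon \cite{Si2} studied $\aleph_0$-categorical NIP structures of \th-rank one, and the idea of gluing local orders into lines and circles comes from there. Onshuus and Simon \cite{OS} proved a coordinatization theorem for rosy NIP structures homogeneous in a finite relational language. We make no assumption on the language, and we prove the coordinatization that we need.

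We do not classify the structures which are not $\aleph_0$-categorical. The example in the last section shows that the obvious analogue of Theorem \ref{main} for uncountable categoricity is false: a strongly minimal semialgebraic structure that interprets a field need not be interpretable in an algebraically closed field.

\medskip
\noindent{\bf The structure of the paper.} Section \ref{minimal} derives $(*)$ from o-minimality. After that we use only $(*)$. In Section \ref{trivial} we show that independence is trivial and that every element has coordinates of rank one in its algebraic closure. In Section \ref{geometry} we show that, up to finite covers, the coordinates range over pure sets, pure dense linear orders and pure circles. In Section \ref{classification} we construct an action of $\Aut(\Q,<)$ on the countable model, using extreme amenability to pass through the finite covers, and prove the theorems. Section \ref{example} contains the example.

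\section{Minimal types in o-minimal theories}\label{minimal}

Until the end of Section \ref{classification}, $T$ is a complete $\aleph_0$-categorical theory in a countable language, with infinite models, and $\CN$ is its countable model. We work in $\CN^{eq}$. The letters $A$ and $C$ denote finite sets, and finite tuples are identified with elements.

We use the Ryll-Nardzewski theorem without comment. Elements with the same type over $A$ are conjugate under $\Aut(\CN/A)$. A subset of a sort which is invariant under this group is $A$-definable. Each sort carries finitely many types over $A$, and even over $\acl(A)$, and meets $\acl(A)$ in a finite set.

\subsection{Rank}

We write $\rk(a/B)$ for the U$^{\text{\th}}$-rank of $\tp(a/B)$.

\begin{fact}[\cite{On}]\label{rank}
In a theory of finite \th-rank the following hold, for real and imaginary elements.
\begin{enumerate}
\item $\rk(a/B)=0$ if and only if $a\in\acl(B)$.
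\item $\rk(a/B)$ is the minimum of $\rk(a/A)$ over the finite $A\sub B$.
\item $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)$.
\item Every type has an extension of the same rank to any larger set.
\end{enumerate}
\end{fact}

We write $a\ind_A B$ if $\rk(a/AB)=\rk(a/A)$. This is \th-independence. It is symmetric and transitive, and algebraic closure has the exchange property on elements of rank one.

\begin{lemma}\label{chart}
Assume that $T$ has finite rank and $a\notin\acl(A)$. For any $d$ there are $e\ind_A ad$ and $r\in\acl(Aae)$ with $\rk(r/Ae)=1$.
\end{lemma}
\begin{proof}
Let $n=\rk(a/A)$. The type of $a$ over $A$ has a global extension of rank $n-1$, and this contains a formula $\varphi(x,r)$ which \th-divides over $A$. That is, for some $e$ we have $r\notin\acl(Ae)$, and the formulas $\varphi(x,r')$ with $r'\equiv_{Ae}r$ are $k$-inconsistent for some $k$. Conjugating over $A$, we may assume that $a$ realizes the restriction of the global type to $Aer$. Then $r\in\acl(Aae)$, and
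\[
n\geq\rk(a/Ae)=\rk(a/Aer)+\rk(r/Ae)\geq (n-1)+1 .
\]
So $e\ind_A a$ and $\rk(r/Ae)=1$. Conjugating $er$ over $Aa$, we arrange that $e\ind_{Aa}d$.
\end{proof}

The second half of $(*)$ has the following precise meaning. Whenever $\rk(r/A)=1$, there are $C\supseteq A$ with $r\notin\acl(C)$, and a set $D$, such that $r$ is interalgebraic over $C$ with an element of $D$. The set $D$ is either a line, defined over $C$ together with its order, or a $C$-definable strongly minimal set on which algebraic closure over $C$ is disintegrated.

\subsection{The use of o-minimality}

\begin{fact}\label{omin}
Let $\CM$ be o-minimal.
\begin{enumerate}
\item Every structure interpretable in $\CM$ has NIP and finite \th-rank. If it is definable on a set of dimension $k$, its rank is at most $k$ (see \cite{On, HOP, HO}).
\item No infinite abelian group of finite exponent is interpretable in $\CM$ (\cite{St} for definable groups, \cite{EPR} for interpretable ones).
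\end{enumerate}
\end{fact}

\begin{fact}\label{known}
\leavevmode
\begin{enumerate}
\item An unstable $\aleph_0$-categorical NIP structure interprets an infinite linear order \cite{Si1}.
\item In an NIP theory, if no formula with parameters has the order property on tuples from a definable set $X$, then $X$ is stably embedded \cite{OP}.
\item A stable $\aleph_0$-categorical theory of finite \th-rank is superstable \cite{On}, and hence $\omega$-stable \cite{La74}.
\item An $\aleph_0$-categorical strongly minimal structure is disintegrated or interprets an infinite abelian group (Zilber, \cite{CHL}, Hrushovski; see \cite{Pi}).
\item In an $\aleph_0$-categorical o-minimal structure algebraic closure is disintegrated \cite{PiSt}.
\end{enumerate}
\end{fact}

The next lemma, and the unstable case of the proposition after it, are close to results of \cite{OnSt} and \cite{HO}. We include the short proofs.

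\begin{lemma}\label{interval}
Let $L$ be an infinite dense linear order interpretable in a sufficiently saturated o-minimal structure $\CM$. Then some open interval of $L$ is in definable monotone bijection with an interval of $\CM$.
\end{lemma}
\begin{proof}
In this proof ranks and closures are computed in $\CM$, and we name parameters as they appear. The rank of a definable set is the largest rank of its elements. Choose an open interval $J\sub L$ of least rank.

Take a non-algebraic $z\in J$, and $t_1,\dots,t_k\in M$ with $z\in\dcl(t_1,\dots,t_k)$. Let $i$ be least such that $z\in\acl(t_1,\dots,t_i)$, and name $t_1,\dots,t_{i-1}$. The least conjugate of $z$ over $t_i$ is $\gamma(t_i)$, for a definable partial function $\gamma$ from $M$ to $J$. Neither $t_i$ nor $\gamma(t_i)$ is algebraic, so $\gamma$ is not locally constant at $t_i$. By cell decomposition there is an open interval $I$ around $t_i$ such that the order relation between $\gamma(s)$ and $\gamma(t)$ is the same for all $s<t$ in $I$. Reversing $L$ if necessary, $\gamma$ is strictly increasing on $I$.

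For $t\in I$ put
\[
J_t=\{w\in J:\ \gamma(s)<w<\gamma(u)\text{ whenever } s<t<u \text{ in } I\}.
\]
These sets are convex and pairwise disjoint, $\gamma(t)\in J_t$, and by definable completeness they cover the convex hull of $\gamma(I)$. If $t$ is not algebraic and $w\in J_t$, then $t\in\dcl(w)$, so $\rk(w/t)<\rk(w)\leq\rk(J)$. By the choice of $J$, the set $J_t$ contains no open interval. Since $L$ is dense, $J_t=\{\gamma(t)\}$.

This equality therefore holds for all but finitely many $t$, and so on some closed interval $[a,b]\sub I$ with $a<b$. Then $\gamma$ maps $(a,b)$ onto $(\gamma(a),\gamma(b))$.
\end{proof}

\begin{proposition}\label{star}
If a model of $T$ is interpretable in an o-minimal structure, then $T$ satisfies $(*)$.
\end{proposition}
\begin{proof}
Passing to an elementary extension, a sufficiently saturated model of $T$ is interpretable in a sufficiently saturated o-minimal structure. By Fact \ref{omin}, $T$ has NIP and finite rank. Suppose that $\rk(r/A)=1$, and let $X$ be the set of realizations of $\tp(r/A)$.

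\smallskip
\noindent{\bf Case 1:} Some formula with parameters has the order property on tuples from $X$.

Apply Fact \ref{known}(1) to the structure induced on $X$ over $A$ and these parameters. We get an infinite definable linear order contained in $\dcl(C\cup X)$, for some $C\supseteq A$ over which it is defined. Let $L$ be the set of realizations of a non-algebraic type over $C$ in this order. If one element of $L$ had a successor in $L$, all would, and the algebraic closure of a finite set would be infinite in one sort. So $L$ is dense. By Lemma \ref{interval} some interval $D$ of $L$ is a line. This depends only on the type of its endpoints, so we can find them in $\CN$. Add them to $C$.

Take $d\in D\setminus\acl(C)$, and $x_1,\dots,x_m\in X$ with $d\in\acl(Cx_1\dots x_m)$ and $m$ minimal. Over $Cx_1\dots x_{m-1}$ the elements $d$ and $x_m$ are non-algebraic and interalgebraic. Finally, conjugate $x_m$ to $r$ over $A$.

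\smallskip
\noindent{\bf Case 2:} There is no such formula.

Then $X$ is stably embedded. The structure induced on $X$ over $A$ is stable and $\aleph_0$-categorical, and has finite rank by Fact \ref{omin}(1). So it is $\omega$-stable, and $X$ has a strongly minimal subset $D$, defined over some $C\supseteq A$. A group interpretable in an $\aleph_0$-categorical structure has finite exponent. Hence $D$ is disintegrated over $C$, by Facts \ref{known}(4) and \ref{omin}(2). Conjugate an element of $D\setminus\acl(C)$ to $r$ over $A$.
\end{proof}

\section{Triviality and coordinates}\label{trivial}

{\em In this section and the next two we assume that $T$ satisfies $(*)$.}

\subsection{Triviality}

The next two lemmas adapt arguments that are familiar for stable theories of finite rank; compare \cite{Go}.

\begin{lemma}\label{triv1}
If $\rk(t/A)=1$ and $t\in\acl(Abc)$, then $t\in\acl(Ab)$ or $t\in\acl(Ac)$.
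\end{lemma}
\begin{proof}
Take a counterexample with $\rk(b/A)+\rk(c/A)$ minimal. Both ranks are positive. Adding to $A$ an element independent from $tbc$ over $A$ does not change the situation.

Suppose that $\rk(b/A)\geq 2$. By Lemma \ref{chart} we may assume that there is $s\in\acl(Ab)$ of rank one over $A$. If $t\in\acl(Asc)$, replacing $b$ by $s$ gives a smaller counterexample. If not, replacing $A$ by $As$ gives one. So $\rk(b/A)=1$, and in the same way $\rk(c/A)=1$. It follows that $b\ind_A c$, and that each of $t,b,c$ is algebraic over $A$ and the other two.

Apply $(*)$ to $t$, and conjugate the resulting parameters over $At$ so that they are independent from $tbc$ over $A$. We may thus assume that $t$ lies in an $A$-definable set $D$ which is a line, or is strongly minimal and disintegrated over $A$. If $D$ is a line, the structure induced on it over $A$ is o-minimal and $\aleph_0$-categorical. So in both cases algebraic closure over $A$ is disintegrated on $D$.

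Choose $c_1,c_2,c_3$ realizing $\tp(c/Ab)$ and independent over $Ab$. Then choose $b_1,b_2,b_3$ realizing $\tp(b/Ac_1c_2c_3)$ and independent over $Ac_1c_2c_3$. The six elements $b_i,c_j$ are independent over $A$. Choose $t_{ij}\in D$ with $b_ic_jt_{ij}\equiv_A bct$.

If $j\neq j'$ and $t_{ij}\in\acl(At_{i'j'})$, then $c_j\in\acl(Ab_ib_{i'}c_{j'})$, which is false. The case $i\neq i'$ is symmetric. So none of the $t_{ij}$ is algebraic over $A$ and another one. By disintegration the nine of them have rank at least $9$ over $A$. But they are algebraic over a tuple of rank $6$.
\end{proof}

By induction and finite character, Lemma \ref{triv1} extends to arbitrary unions: if $\rk(t/B)=1$ and $t\in\acl(B\cup\bigcup_i B_i)$, then $t\in\acl(BB_i)$ for some $i$. We refer to this as \emph{triviality}.

\begin{lemma}\label{triv2}
If $a\ind_A b$ and $a\ind_A c$, then $a\ind_A bc$.
\end{lemma}
\begin{proof}
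We use induction on $\rk(a/A)$, which we may assume is positive. By Lemma \ref{chart}, after adding to $A$ an element independent from $abc$, there is $r\in\acl(Aa)$ of rank one over $A$. It lies in neither $\acl(Ab)$ nor $\acl(Ac)$, so $r\ind_A bc$ by triviality. We also have $a\ind_{Ar}b$ and $a\ind_{Ar}c$, so $a\ind_{Ar}bc$ by induction. Transitivity gives the result.
\end{proof}

\subsection{Removing the parameters}

Lemma \ref{chart} gives coordinates of rank one only over additional parameters. Canonical bases are not available to remove them, but triviality provides a substitute.

\begin{proposition}\label{canonical}
Suppose that $e\ind_A b$, that $r\in\acl(Abe)$ and that $\rk(r/Ae)=1$. Then there is $s\in\dcl(Aer)\cap\acl(Ab)$ with $\rk(s/A)=1$.
\end{proposition}
\begin{proof}
We suppress $A$. For realizations of $\tp(e,r)$ write $(e_1,r_1)\sim(e_2,r_2)$ if $r_1$ and $r_2$ are non-algebraic and interalgebraic over $e_1e_2$. This relation is invariant, hence $\emptyset$-definable, and it is reflexive and symmetric.

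Suppose that $(e_1,r_1)\sim(e_2,r_2)\sim(e_3,r_3)$. By triviality over $e_2$ we have $r_2\notin\acl(e_1e_2e_3)$. So all three $r_i$ are non-algebraic and interalgebraic over $e_1e_2e_3$. Since $r_3\notin\acl(e_3e_2)$, triviality over $e_3$ gives $r_3\in\acl(e_3e_1r_1)$. Hence $\sim$ is transitive. Let $s$ be the class of $(e,r)$.

We show that $s\in\acl(b)$. Let $(e_i,r_i)$, $i=1,\dots,n$, be pairwise inequivalent realizations of $\tp(e,r/b)$, and put $\bar e=e_1\dots e_n$. By Lemma \ref{triv2}, $b\ind\bar e$. As $r_j\in\acl(be_j)$, it follows that $r_j\notin\acl(\bar e)$. Inequivalence now means that $r_j\notin\acl(e_je_ir_i)$ for $i\neq j$. By triviality over $e_j$, the element $r_j$ is not algebraic over $\bar e$ and the other $r_i$. Thus
\[
n=\rk(r_1\dots r_n/\bar e)\leq\rk(b/\bar e)=\rk(b),
\]
and $s$ has finitely many conjugates over $b$.

In particular $s\ind e$, so $\rk(s)=\rk(s/e)\leq 1$. There are infinitely many $r'\equiv_e r$, and each class contains only finitely many pairs $(e,r')$, because these $r'$ are interalgebraic over $e$. Therefore $s\notin\acl(e)$, and $\rk(s)=1$.
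\end{proof}

\begin{cor}\label{coord}
\leavevmode
\begin{enumerate}
\item If $a\notin\acl(A)$, there is $s\in\acl(Aa)$ with $\rk(s/A)=1$.
\item If $a$ and $b$ are dependent over $A$, there is $s\in\acl(Aa)\cap\acl(Ab)$ with $\rk(s/A)=1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Combine Lemma \ref{chart} and Proposition \ref{canonical}.

(2) By (1) there are $s_1,\dots,s_n\in\acl(Aa)$ such that $a\in\acl(As_1\dots s_n)$ and each $s_i$ has rank one over $As_{<i}$. Since $a$ depends on $b$, there is a least $i$ with $s_i\in\acl(Abs_{<i})$. Then $s_{<i}\ind_A b$. Apply Proposition \ref{canonical} with $e=s_{<i}$ and $r=s_i$.
\end{proof}

\section{The geometry of a minimal type}\label{geometry}

{\em In this section $B\sub\CN^{eq}$ is algebraically closed and invariant under $\Aut(\CN)$.}

\begin{defnn}\label{basic}
Let $\Gamma$ be an infinite $B$-definable set. An \emph{orientation} of $\Gamma$ is a $B$-definable relation $\omega$ on $\Gamma$ such that:
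\begin{enumerate}
\item $\omega$ is empty, or a dense linear order without endpoints, or a dense circular order;
\item for every $C$, each $BC$-definable subset of $\Gamma$ is quantifier-free definable in $(\Gamma,\omega)$ with parameters from $\Gamma\cap\acl(BC)$.
\end{enumerate}
We call $\Gamma$ \emph{basic} if it has an orientation, its elements have rank one over $B$, and no two of them are interalgebraic over $B$.
\end{defnn}

\begin{proposition}\label{geom}
Suppose that $A\sub B$, that $\rk(r/A)=1$ and that $r\notin B$. Then $r$ is interalgebraic over $A$ with an element of a basic set which is definable over $\acl(A)$.
\end{proposition}
\begin{proof}
On the realizations of $\tp(r/A)$, interalgebraicity over $A$ is a definable equivalence relation with finite classes. Let $Y$ be the set of codes of the classes. It is a single orbit of $\Aut(\CN/A)$. As $B$ is invariant and algebraically closed, $Y$ is disjoint from $B$, and its elements have rank one over $B$. By triviality, no two of them are interalgebraic over $B$. We will split $Y$ into finitely many basic sets.

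\smallskip
\noindent{\bf Step I.} Charts.

A \emph{chart} is a pair $(U,C)$, where $C\supseteq A$ and $U\sub Y$ is a $C$-definable set, disjoint from $\acl(C)$, which is strongly minimal or is a line with a specified $C$-definable order.

Charts exist. By $(*)$, an element $y\in Y$ is non-algebraic over some $C\supseteq A$, and interalgebraic over $C$ with some $d$ in a set $D$ as described there. If $D$ is strongly minimal, then $\tp(y/C)$ has Morley rank one, so $Y$ has a strongly minimal subset. Removing finitely many points from it gives a chart.

If $D$ is a line, the realizations of $\tp(d/C)$ form an open interval $D_0$. For $d'\in D_0$, the elements $y'$ with $y'd'\equiv_C yd$ are interalgebraic over $C$ and lie outside $\acl(C)$. By triviality they are interalgebraic over $A$, so there is only one. This defines a finite-to-one map $D_0\to Y$ over $C$. Being least in its fibre is a $C$-definable property of an element of $D_0$, so the map is injective. Its image is a chart.

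From now on we consider only charts of the kind just found. By homogeneity they cover $Y$. Triviality gives
\begin{equation}\label{overlap}
U\cap V\cap\acl(CC')=\emptyset\qquad\text{for any two charts $(U,C)$, $(V,C')$.}
\end{equation}

Consider the equivalence relation on $Y$ generated by lying in a common chart. It is invariant over $A$, hence definable, and its classes are infinite. If $g$ is the code of the class of $y$, then $y\notin\acl(Ag)$, because the conjugates of $y$ over $Ag$ fill the class. Since $\rk(y/A)=1$, we get $g\in\acl(A)$. So there are finitely many classes, each definable over $\acl(A)$. Let $\Gamma$ be one of them. It remains to find an orientation of $\Gamma$.

\smallskip
\noindent{\bf Step II.} Strongly minimal charts.

By \eqref{overlap}, two charts that meet have infinite intersection. So any two charts in $\Gamma$ differ by a finite set. Fix one, $(U,C)$. An element $y\in\Gamma\setminus U$ lies in a chart $(V,C')$, and then in the finite set $V\setminus U$. Hence $y\in\acl(CC')$, and by triviality $y\in\acl(C)$. Thus $\Gamma\setminus U$ is finite, $\Gamma$ is strongly minimal, and the empty relation is an orientation.

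\smallskip
\noindent{\bf Step III.} Charts that are lines.

Let $(U,C)$ and $(V,C')$ be charts in $\Gamma$. The ordered sum of a copy of $U$ and a copy of $V$, with the structure induced over $CC'$, is o-minimal. Apply the monotonicity theorem to the identity map of $U\cap V$. All exceptional points are algebraic over $CC'$, so by \eqref{overlap} none lies in $U\cap V$. Therefore $U\cap V$ is a finite union of disjoint sets $J$, each a maximal open interval of $U\cap V$ in both charts, on which the two orders are equal or opposite.

Each chart $U$ is a countable dense order. Let $\hat U\cong\mathbb R$ be its completion. For all charts $U,V$ in $\Gamma$ and all $J$ as above, identify the completions of $J$ in $\hat U$ and in $\hat V$. These identifications are the continuous extensions of identity maps, so they are compatible on triple overlaps. We obtain a connected, second countable space $\hat\Gamma$, covered by the open sets $\hat U$, in which $\Gamma$ is dense.

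We claim that $\hat\Gamma$ is Hausdorff. Suppose that distinct points $p\in\hat U$ and $p'\in\hat V$ cannot be separated. Then some sequence in the completion of a single $J$ converges to both. So $p$ is an endpoint of $J$ in $\hat U$, and $p'$ is an endpoint of $J$ in $\hat V$. Since $U$ and $V$ are lines, $p$ and $p'$ belong to $\Gamma$, and
\begin{equation}\label{ends}
p\in\acl(CC').
\end{equation}
This applies to any charts around $p$ and $p'$. Now $p'\notin\acl(Ap)$, so by conjugating $(U,C)$ over $Ap$ we can arrange that $p'\notin\acl(C)$. Similarly we arrange that $p\notin\acl(C')$. As also $p\notin\acl(C)$, \eqref{ends} contradicts triviality.

Hence $\hat\Gamma$ is a connected one-dimensional manifold, homeomorphic to $\mathbb R$ or to the circle. Choose a homeomorphism, and let $\omega$ be the linear or circular order that it induces on $\Gamma$. An automorphism of $\CN$ which fixes $A$ and preserves $\Gamma$ permutes the charts, and so extends to a homeomorphism of $\hat\Gamma$. It therefore preserves or reverses $\omega$, and preserves it if it fixes three points of $\Gamma$. So $\omega$ is definable, and its code lies in $\acl(A)\sub B$.

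Finally, let $Z\sub\Gamma$ be definable over $C_1\supseteq A$. In a chart $(U,C)$, the set $Z\cap U$ is a finite union of points and intervals. Its boundary points lie in $\acl(CC_1)$, and hence, by triviality, in the finite set $F=\Gamma\cap\acl(C_1)$. So for each connected component of $\hat\Gamma\setminus F$, the set $Z$ contains all the points of $\Gamma$ in that component or none of them. This gives condition (2) of Definition \ref{basic}.
\end{proof}

A \emph{link} is a $B$-definable bijection between two basic sets.

\begin{lemma}\label{links}
Let $\Gamma$ and $\Gamma'$ be basic.
\begin{enumerate}
\item $\Gamma$ is the set of realizations of one complete type over $B$, and has finitely many orientations.
\item There is at most one link $\Gamma'\to\Gamma$. It carries orientations to orientations.
\item If $y_1,\dots,y_n$ lie in basic sets, then $\Gamma\cap\acl(By_1\dots y_n)$ consists of the images of the $y_i$ under links to $\Gamma$.
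\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\Gamma\cap\acl(B)=\emptyset$, the set $\Gamma$ has no proper nonempty $B$-definable subset. More generally, apply Definition \ref{basic}(2) one coordinate at a time. The type over $B$ of a tuple from $\Gamma$ is determined by its quantifier-free type in a fixed orientation. So there are finitely many $B$-definable binary and ternary relations on $\Gamma$.

(2) The image of $y'$ under a link is the unique element of $\Gamma$ interalgebraic with $y'$ over $B$. The second assertion is clear.

(3) If $y\in\Gamma\cap\acl(By_1\dots y_n)$ then, by triviality and exchange, $y$ is interalgebraic over $B$ with some $y_i$, say $y_i\in\Gamma'$. By (1), a formula witnessing this relates every element of $\Gamma'$ to some element of $\Gamma$, and conversely. That element is unique, so the formula defines a link.
\end{proof}

\section{The Classification Theorem}\label{classification}

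Let $G=\Aut(\Q,<)$, with the topology of pointwise convergence. For finite $S\sub\Q$, let $G_S$ be the pointwise stabilizer of $S$. When $G$ acts on a set, we say that $S$ \emph{supports} $a$ if $G_S$ fixes $a$. The action is continuous exactly when every element has a finite support.

\begin{fact}\label{pestov}
\leavevmode
\begin{enumerate}
\item Every continuous action of $G$ on a nonempty compact Hausdorff space has a fixed point (Pestov \cite{Pe}).
\item The open subgroups of $G$ are the groups $G_S$. In particular, $G_S$ has no proper open subgroup of finite index.
\end{enumerate}
\end{fact}

Part (2) is the group-theoretic form of elimination of imaginaries for dense linear orders. It has the following consequence. Suppose that $G$ acts continuously on a subset of $\CN^{eq}$ by elementary permutations. If $a$ and $b$ lie in this subset and $a\in\acl(b)$, then every support of $b$ supports $a$.

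\subsection{Extending an action by one level}

Let $B$ be as in Section \ref{geometry}, let $\Pi$ be the union of all basic sets, and put $B^+=\acl(B\cup\Pi)$. By Proposition \ref{geom}, $B^+$ contains every element of rank one over $B$. It is again algebraically closed and invariant.

An elementary permutation $\sigma$ of $B$ acts on the $B$-definable sets through their parameters. On any finite set of parameters it agrees with an automorphism of $\CN$, and that automorphism preserves $B$. So $\sigma$ permutes the basic sets, their orientations and the links.

\begin{proposition}\label{extend}
A continuous action of $G$ on $B$ by elementary permutations extends to such an action on $B^+$. The extension can be chosen so that, for suitable bijections $\theta_\Gamma:\Gamma\to\Q$,
\begin{equation}\label{action}
\sigma y=\theta_{\sigma\Gamma}^{-1}\bigl(\sigma(\theta_\Gamma(y))\bigr)\qquad\text{for $\sigma\in G$, $\Gamma$ basic and $y\in\Gamma$.}
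\end{equation}
\end{proposition}
\begin{proof}
{\bf Step I.} The action on $\Pi$.

Consider the families $(\omega_\Gamma)$ which choose an orientation of each basic set, in such a way that all links are isomorphisms. By Lemma \ref{links} they form a nonempty closed subset of a product of finite sets. The group $G$ acts continuously on this space. By Fact \ref{pestov}(1) there is such a family with $\omega_{\sigma\Gamma}=\sigma\omega_\Gamma$ for all $\sigma$ and $\Gamma$.

Each $(\Gamma,\omega_\Gamma)$ is isomorphic to $\Q$ with no structure, with its linear order, or with the associated circular order. Choose such an isomorphism $\theta_\Gamma$ for one set in each class of linked basic sets, and transport it to the others. Then $\theta_\Gamma\circ\lambda=\theta_{\Gamma'}$ for every link $\lambda:\Gamma'\to\Gamma$.

Distinct basic sets are disjoint from each other and from $B$, so \eqref{action} defines a continuous action of $G$ on $B\cup\Pi$. Each $\sigma$ maps $(\Gamma,\omega_\Gamma)$ isomorphically onto $(\sigma\Gamma,\sigma\omega_\Gamma)$, and
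\begin{equation}\label{equiv}
\sigma(\lambda(y))=(\sigma\lambda)(\sigma y)\qquad\text{for every link $\lambda$.}
\end{equation}

We show by induction on $n$ that $\sigma$ is elementary on $By_1\dots y_n$, for $y_i\in\Pi$. Let $y_n\in\Gamma$, and put $F=\Gamma\cap\acl(By_1\dots y_{n-1})$. By Lemma \ref{links}(3), $F$ consists of images of $y_1,\dots,y_{n-1}$ under links. So \eqref{equiv} and the induction hypothesis show that $\sigma$ is elementary on $By_1\dots y_{n-1}\cup F$. By Definition \ref{basic}(2), the type of $y_n$ over $By_1\dots y_{n-1}$ is implied by its quantifier-free type over $F$ in $(\Gamma,\omega_\Gamma)$. The element $\sigma y_n$ satisfies the image of this quantifier-free type under $\sigma$, which completes the induction.

\smallskip
\noindent{\bf Step II.} Passing to the algebraic closure.

We use the standard device of splitting a finite cover by an invariant ordering. Let $H$ be the group of pairs $(\sigma,\tau)$, where $\sigma\in G$ and $\tau$ is an elementary permutation of $B^+$ extending the action of $\sigma$ on $B\cup\Pi$. This is a closed subgroup of $G\times\operatorname{Sym}(B^+)$, so it is Polish. Elementary permutations extend to the algebraic closure, so the projection $H\to G$ is onto. Its kernel $K$ has finite orbits on $B^+$ and is compact. By the open mapping theorem $H/K\cong G$ as topological groups.

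Let $\mathrm{LO}$ be the compact space of linear orders on the set $B^+$. Then $G$ acts continuously on the compact Hausdorff space $\mathrm{LO}/K$, and has a fixed point there. That is, the $K$-orbit of some order $\prec$ is $H$-invariant. Let $H_0$ be the stabilizer of $\prec$ in $H$. It is closed, and $H_0K=H$. Moreover $H_0\cap K$ is trivial, since an order-preserving permutation with finite orbits is the identity. So $H_0\to G$ is a continuous bijective homomorphism of Polish groups, and hence a homeomorphism. Its inverse is the required action.
\end{proof}

\begin{lemma}\label{shape}
For every $a\in B^+$ there are a finite $A\sub\acl(a)\cap B$ and elements $y_1,\dots,y_m\in\acl(a)$, lying in basic sets definable over $\acl(A)$, such that
\[
a\in\acl(Ay_1\dots y_m)\qquad\text{and}\qquad \rk(a)=\rk(A)+m .
\]
\end{lemma}
\begin{proof}
Choose $A\sub\acl(a)\cap B$ with $\rk(a/A)$ minimal. By Corollary \ref{coord}(2), $a\ind_A B$.

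There are a finite $C$ with $A\sub C\sub B$, and $z_1,\dots,z_m$ of rank one over $C$, such that $a\in\acl(Cz_1\dots z_m)$. Take $m$ minimal. Then the $z_i$ are independent over $C$. By exchange each $z_i$ is algebraic over $Ca$ and the other $z_j$, so by triviality $z_i\in\acl(Ca)$. Hence $m=\rk(a/C)=\rk(a/A)$.

For each $i$, the element $a$ depends on $Cz_i$ over $A$. Corollary \ref{coord}(2) gives $s_i\in\acl(a)\cap\acl(Cz_i)$ of rank one over $A$. Since $a\ind_A B$ we have $s_i\notin B$, so $s_i$ is interalgebraic with $z_i$ over $C$. The $s_i$ are therefore independent over $A$, and comparing ranks gives $a\in\acl(As_1\dots s_m)$. Now apply Proposition \ref{geom} to each $s_i$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{theorem}\label{build}
If $T$ satisfies $(*)$, then $\CN$ is order-definable in dimension $\rk(T)$.
\end{theorem}
\begin{proof}
Put $B_0=\acl(\emptyset)$ and $B_{k+1}=B_k^+$. Suppose that $a\notin B_k$, and take $A\sub B_k$ with $a\ind_A B_k$. Corollary \ref{coord}(1) gives $s\in\acl(Aa)$ of rank one over $A$, and hence over $B_k$. So $s\in B_{k+1}$, and $\rk(a/B_{k+1})<\rk(a/B_k)$. It follows that the home sort $N$ is contained in $B_n$, where $n=\rk(T)$.

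Start with the trivial action of $G$ on $B_0$ and apply Proposition \ref{extend} repeatedly. We obtain a continuous action of $G$ on $\CN$ by automorphisms.

\smallskip
\noindent{\bf Claim.} For every $k$:
\begin{enumerate}
\item[(i)] each $a\in B_k$ has a support of size at most $\rk(a)$;
\item[(ii)] a given finite $S\sub\Q$ supports only finitely many elements of $B_k$ in each sort.
\end{enumerate}

This is clear for $k=0$. Assume it for $k$. Let $a\in B_{k+1}$, and take $A$ and $y_i\in\Gamma_i$ as in Lemma \ref{shape}, with $B=B_k$. We regard $A$ as a tuple. A support of $A$ supports all of $\acl(A)$, and hence each $\Gamma_i$. By \eqref{action}, adding the $m$ rationals $\theta_{\Gamma_i}(y_i)$ gives a support of $Ay_1\dots y_m$, and therefore of $a$. This proves (i).

For (ii), fix the sort of $a$. It contains finitely many $\Aut(\CN)$-orbits, and the conclusion of Lemma \ref{shape} is preserved by automorphisms. So we can choose the tuples $Ay_1\dots y_m$ from a fixed finite list of sorts. Suppose that $S$ supports $a$. Then it supports $A$ and the $y_i$, which are algebraic over $a$. By induction there are finitely many possibilities for $A$. For each of them, the sorts in question contain finitely many sets definable over $\acl(A)$, so there are finitely many possibilities for the $\Gamma_i$. The group $G_S$ fixes $\Gamma_i$ and $y_i$, so by \eqref{action} it fixes $\theta_{\Gamma_i}(y_i)$, which must then lie in $S$. This leaves finitely many possibilities for the $y_i$, and finally for $a$. The Claim is proved.

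\smallskip
By (i), every $G$-orbit in $N$ contains an element supported by $\{1,\dots,n\}$. By (ii), there are finitely many orbits. By Fact \ref{pestov}(2) and (i), the stabilizer of an element of $N$ is $G_S$ for some $S$ of size at most $n$, so its orbit is equivariantly isomorphic to $\Q^{(|S|)}$. This identifies $N$ with a finite disjoint union of sets $\Q^{(j)}$, $j\leq n$. The relations of $\CN$ become $G$-invariant, and a $G$-invariant set of tuples of rationals is a Boolean combination of inequalities between coordinates.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{types}]
We no longer assume $(*)$. An order-definable structure is definable in the o-minimal structure $(\Q,<)$. If a model of $T$ is interpretable in an o-minimal structure, then $(*)$ holds by Proposition \ref{star}. If $(*)$ holds, then $\CN$ is order-definable in dimension $\rk(T)$ by Theorem \ref{build}. So the three conditions are equivalent. The lower bound on the dimension is Fact \ref{omin}(1).
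\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Present $\CN$ as order-definable, with $p$ pieces and in dimension $k$. Consider the language with a predicate for each piece, and binary relations comparing a coordinate of one element with a coordinate of another. A finite partial isomorphism for this language induces an order-preserving map on the coordinates involved, and this map extends to an element of $G$. So the resulting structure is homogeneous, and $\CN$ is a reduct of it. The type of an $n$-tuple is determined by $n$ pieces and the order type of at most $kn$ rationals, which gives the bound $p^n(kn)^{kn}$. In a finite language an order-definable structure is given by finitely many formulas of the decidable theory of $(\Q,<)$. This proves (1) and (2).

If $T$ is stable and has a model interpretable in an o-minimal structure, then it is $\omega$-stable and its strongly minimal sets are disintegrated, by Facts \ref{omin} and \ref{known}(3),(4). Conversely, an $\aleph_0$-categorical $\omega$-stable theory has finite rank \cite{CHL}, and its minimal types have strongly minimal extensions. If these are all disintegrated then $(*)$ holds.
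\end{proof}

The second half of $(*)$ cannot be replaced by NIP, even in the absence of groups. The rational order with a dense and codense predicate is $\aleph_0$-categorical, NIP and of rank one. By Lemma \ref{interval}, no model of its theory is interpretable in an o-minimal structure.

\section{An uncountably categorical example}\label{example}

In view of Theorem \ref{main}, one might expect that a strongly minimal structure which is definable in an o-minimal structure, and interprets a field, can be interpreted in that field. We end by showing that this fails. The structure below is one of the finite covers constructed by Hrushovski and Zilber \cite[Section 10]{HZ}, and the obstruction to interpreting it in a field is theirs. What we add is that it has a semialgebraic model.

For $z\in\mathbb C^\times$ let $h(z)=1$ if $0\leq\arg z<\pi$, and $h(z)=0$ otherwise. Thus $h(2z)=h(z)$ and $h(-z)=h(z)+1$ in $\mathbb Z/2$. Let $X=\mathbb C^\times\times\mathbb Z/2$, let $\rho:X\to\mathbb C^\times$ be the projection, and put
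\[
\alpha(z,\epsilon)=(-z,\epsilon),\qquad \beta(z,\epsilon)=(2z,\epsilon+h(z)),\qquad \gamma(z,\epsilon)=(z,\epsilon+1).
\]
Let $\CX$ be the structure on $X$ given by $\alpha,\beta,\gamma$ and the preimages under $\rho$ of the graphs of addition and multiplication. It is semialgebraic, of dimension two, and it interprets the complex field.

\begin{proposition}
The structure $\CX$ is strongly minimal, and no model of its theory is interpretable in an algebraically closed field.
\end{proposition}
\begin{proof}
The map $\gamma$ commutes with $\alpha$ and $\beta$, we have $\alpha^2=\gamma^2=1$, and
\begin{equation}\label{anti}
\beta\alpha=\gamma\alpha\beta .
\end{equation}
The group $\Lambda=\langle\alpha,\beta,\gamma\rangle$ acts freely on $X$, and its orbits are the preimages of the cosets of $\langle-1,2\rangle$. The same holds in a saturated elementary extension, where $\rho$ maps onto the multiplicative group of an algebraically closed field $K$.

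Let $k\sub K$ be the algebraic closure of a finite set, and suppose that $\rho(x),\rho(x')\notin k$. Take an automorphism $\sigma$ of $K$ over $k$ sending $\rho(x)$ to $\rho(x')$. We lift it to an automorphism of the structure as follows. On the preimage of $k$ take the identity. In every other $\Lambda$-orbit choose a point $u$, send it to a point above $\sigma(\rho(u))$, and extend equivariantly. We may do this so that $x$ goes to $x'$. Hence over any finite set there is a unique non-algebraic $1$-type, and $\CX$ is strongly minimal.

Now suppose that a model is interpretable in an algebraically closed field $F$. By Poizat's theorem \cite{Po}, its field $K$ is definably isomorphic to $F$. So $F$ has characteristic zero, the universe is a constructible double cover of $F^\times$, and $\alpha$, $\beta$ are birational maps lifting $z\mapsto-z$ and $z\mapsto 2z$.

If the cover has two one-dimensional components, each is birational to the line, and $\alpha$ and $\beta$ preserve or exchange them. If it has one, its branch locus in $\mathbb P^1$ is finite, nonempty and invariant under $z\mapsto 2z$. The cover is then birational to $w\mapsto w^2$, and $\alpha$ and $\beta$ are multiplications by constants. In both cases $\alpha$ and $\beta$ commute at all but finitely many points. This contradicts \eqref{anti}, because $\gamma$ has no fixed point.
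\end{proof}

\end{document}
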